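\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\btau}{\bar{\tau}}

\begin{document}

\title{Atoms, Entropy and Densities of Non-commutative Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $z$ be a non-constant self-adjoint polynomial of degree $d$ in a
non-commutative $n$-tuple $y$. We show that the sum of the squared masses of the
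atoms of $z$ is at most a constant multiple of $n-\delta^{*}(y)$. We also prove
that $z$ has finite free entropy whenever $y$ has finite microstates free entropy,
as conjectured by Charlesworth and Shlyakhtenko. If $y$ has finite free Fisher
information, then the spectral measure of $z$ is absolutely continuous, and its
distribution function is H\"older continuous with the optimal exponent $2/(3d)$.
\end{abstract}
\maketitle

\section{Introduction.}

Let $y=(y_1,\dots,y_n)$ be self-adjoint elements of a tracial von Neumann algebra,
let $P$ be a self-adjoint non-commutative polynomial of degree $d\geq1$, and let
$\mu$ be the spectral measure of $z=P(y)$. Charlesworth and Shlyakhtenko \cite{CS}
and Mai, Speicher and Weber \cite{MSW} proved that $\mu$ has no atoms if the free
entropy dimension $\delta^*(y)$ equals $n$. This extended the result of \cite{SS}
on free variables, and was in turn extended to rational functions in \cite{MSY}.
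These theorems require the dimension to be maximal. Our first result holds for
every tuple, and contains the main theorem of \cite{CS} as the case
$\delta^*(y)=n$.

\begin{thmA}
There is a constant $C$, depending only on $n$ and $P$, so that
\[
1-\delta^*(z)=\sum_{t\in\R}\mu(\{t\})^2\leq C\,\big(n-\delta^*(y)\big).
\]
\end{thmA}

The linear rate cannot be improved. Indeed, if the $y_j$ are free and their only
atom is an atom of $y_1$, then $1-\delta^*(y_1^d)=n-\delta^*(y)$.

It was conjectured in \cite[Section 3]{CS} that finiteness of the microstates free
entropy $\chi$ also passes from $y$ to $z$. That paper verifies the conjecture for
free algebraic variables, and for polynomials which are nearly linear. Banna and
Mai \cite{BM} obtained the same conclusion assuming instead that the free Fisher
information $\Phi^*(y)$ is finite. We prove the conjecture in general.

\begin{thmB}
If $\chi(y)>-\infty$, then $\chi(z)>-\infty$. More precisely,
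$\chi(z)\geq-C(1+|\chi(y)|)$, where $C$ depends only on $n$, $P$ and a bound for
the norms $\|y_j\|$.
\end{thmB}

The question can also be asked for the non-microstates entropy $\chi^*$, and it is
quoted in that form in \cite{BM}. We do not settle this variant, but we show that
when $\chi^*(y)>-\infty$, the logarithmic energy of $\mu$ can diverge only at
finitely many points (Proposition \ref{prop:local}). The corresponding conjecture
for tuples of polynomials \cite[Conjecture 5(a)]{CS} turns out to be false
(Proposition \ref{prop:counter}).

The last section concerns stronger hypotheses. Given a dual system, it was shown in
\cite{CS} that $\mu$ is not singular, that it is absolutely continuous if $P$ is
homogeneous in each variable, and that it decays polynomially near each point. The
best rates we know of are those of \cite{BM}: the distribution function of $\mu$ is
H\"older continuous with exponent $\frac{2}{3(2^d-1)}$ if $\Phi^*(y)<\infty$, and
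with exponent $\frac1{2^d-1}$ if $y$ has Lipschitz conjugate variables. The latter
condition provides a dual system, since it makes the maps
$(\id\otimes\tau)\partial_j$ bounded on $L^2$ (see \cite{Dab14} and
\cite[Section 2.4]{BM}).

\begin{thmC}
Assume that $\Phi^*(y)<\infty$. Then $\mu$ is absolutely continuous. Its density is
locally in $L^3$ outside a finite set depending only on $P$, and there is a
constant $C$ so that $\mu(I)\leq C|I|^{2/(3d)}$ for all intervals $I$. If $y$ has a
dual system, then the density is locally bounded outside that set, and
$\mu(I)\leq C|I|^{1/d}$. Both exponents are optimal for all $n$ and $d$.
\end{thmC}

For example, the second case covers the $q$-Gaussian variables for all $-1<q<1$, by
\cite{MS}. For free semicircular variables, absolute continuity was known from
\cite{SS}.

As in \cite{CS,MSW,BM}, we lower the degree of a polynomial by differentiating it
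and applying a linear functional to one leg. The analytic input is an approximate
dual system, built from the semicircular perturbation used in \cite{CoS} and from
estimates of Dabrowski \cite{Dab10}. We apply it on projections which compress all
polynomials of low degree to scalars; the idea of such projections comes from
quantum error correction \cite{KLV}. With the help of Vol\v{c}i\v{c}'s free Bertini
theorem \cite{Vol}, this shows that the Jacobian of $P$ has large rank wherever
$\mu$ concentrates. Theorem A then follows from an inequality of Connes and
Shlyakhtenko, and Theorem B from a volume estimate.

\section{Atoms and Free Entropy Dimension.}

\subsection{Notation.}
The tuple $y$ lies in a tracial von Neumann algebra $(M,\tau)$, which it need not
generate. After enlarging $M$, we assume that it is a II$_1$ factor. We put
$\langle a,b\rangle=\tau(b^*a)$ on $L^2(M)$, and write $P_1$ for the projection
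onto $\C1$.

Let $A$ be the $*$-algebra of non-commutative polynomials in self-adjoint
indeterminates $X_1,\dots,X_n$, let $A_r$ be the subspace of polynomials of degree
at most $r$, and put $k=\dim A_d$. We write $\|Q\|_{\ell^2}$ for the Euclidean norm
of the coefficients of $Q$. In products with elements of $M$, we abbreviate $Q(y)$
to $Q$. The free difference quotients are given on words by
$\partial_jw=\sum_{w=uX_jv}u\otimes v$, and $a(u\otimes v)b$ means $au\otimes vb$.

Fix $L\geq1$ with $\|y_j\|\leq L$ for all $j$. Unless we say otherwise, $C$, $c$
and $\epsilon_0$ are positive constants depending only on $n$, $P$ and $L$, which
may change from line to line.

Let $s=(s_1,\dots,s_n)$ be a free semicircular family, free from $M$, and put
\[
\eta(\epsilon)=\epsilon^2\,\Phi^*(y+\epsilon s).
\]
We use the following facts from \cite{V5}. The conjugate variables of
$y+\epsilon s$ are $\epsilon^{-1}E(s_j)$, where $E$ is the conditional expectation
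onto $W^*(y+\epsilon s)$. One has $\Phi^*(y+\epsilon s)\leq\Phi^*(y)$ and
$\chi^*(y+s)\leq C$. Finally, by the definition of $\chi^*$,
\begin{equation}\label{eq:debruijn}
\int_\epsilon^1\eta(t)\,\frac{dt}t=\chi^*(y+s)-\chi^*(y+\epsilon s),
\qquad0\leq\epsilon\leq1.
\end{equation}
Since $\delta^*(y)=n-\liminf_{\epsilon\to0}\chi^*(y+\epsilon s)/\log\epsilon$, it
follows that
\begin{equation}\label{eq:liminf}
\liminf_{\epsilon\to0}\eta(\epsilon)\leq n-\delta^*(y).
\end{equation}
For one variable, $\delta^*(z)=1-\sum_t\mu(\{t\})^2$, and $\chi(z)=\chi^*(z)$
differs from $\iint\log|t-t'|\,d\mu(t)\,d\mu(t')$ by a universal constant
\cite{V2,V5}.

\subsection{Approximate dual systems.}
We identify bilinear forms on $M$ with linear functionals on the algebraic tensor
product $M\otimes M$.

\begin{lem}\label{lem:forms}
For each $\epsilon>0$ there are bilinear forms $B_i$, $K_{ij}$ on $M$ and a
positive functional $\omega$ on $M$ with $\omega(1)=4\eta(\epsilon)$, so that for
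all $a,b\in M$ and $Q\in A$,
\begin{gather}
(\tau\otimes\tau)(a\,\partial_iQ\,b)
 =B_i(a,Qb)-B_i(aQ,b)+\sum_jK_{ij}(a\,\partial_jQ\,b),\label{eq:main}\\
|B_i(a,b)|\leq\epsilon^{-1}\min\big(\|a\|_2,\omega(aa^*)^{1/2}\big)\|b\|_2,
 \label{eq:B}\\
|K_{ij}(a,b)|\leq\tfrac12\,\omega(aa^*+a^*a+bb^*+b^*b).\label{eq:K}
\end{gather}
\end{lem}

\begin{proof}
Let $\hat M=M*W^*(s)$. We use the Fock space decomposition \cite{Shl}
\[
L^2(\hat M)=\bigoplus_{l\geq0}L^2(M)\otimes\big(\C^n\otimes L^2(M)\big)^{\otimes l},
\]
in which $s_j$ is the sum of the map $\xi\mapsto1\otimes\mathbf e_j\otimes\xi$ and
its adjoint. The isometry $r_i\xi=\xi\otimes\mathbf e_i\otimes1$ commutes with the
left action of $M$, and $r_i+r_i^*$ is right multiplication by $s_i$. Moreover
$[r_i^*,s_j]=\delta_{ij}P_1$, $r_i^*1=0$, and $r_ia=as_i$ for $a\in M$.

Put $\tilde y=y+\epsilon s$ and $\tilde M=W^*(\tilde y)$. Let $E$ be the conditional
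expectation onto $\tilde M$, and let $\zeta_i=E(s_i)$, so that
$\sum_i\|\zeta_i\|_2^2=\eta(\epsilon)$. Since
$[r_i^*,\tilde y_j]=\epsilon\delta_{ij}P_1$ and $r_i^*1=0$, the operator $r_i^*$
preserves $L^2(\tilde M)$. Thus $Er_i=Er_iE$. Let $V_i$ be the restriction of $Er_i$
to $L^2(\tilde M)$. Then $[V_i^*,\tilde y_j]=\epsilon\delta_{ij}P_1$ and
$V_i^*P_1=0$, so
\[
[V_i^*V_i,\tilde y_j]=\epsilon\delta_{ij}(P_1V_i-V_i^*P_1)=0.
\]
Hence $V_i^*V_i$ is right multiplication by a positive element $w_i\in\tilde M$, and
$\tau(w_i)=\|V_i1\|_2^2=\|\zeta_i\|_2^2$. Define $\omega=\tau(w\,\cdot)$, where
$w=2\sum_i(w_i+\zeta_i^2)$; then $\omega(1)=4\eta(\epsilon)$. For $x\in\tilde M$ we
have $\|V_ix\|_2^2=\tau(w_ix^*x)$ and $V_i^*x=x\zeta_i-V_ix$. Together with
$E(a)^*E(a)\leq E(a^*a)$, this gives the following form of the estimates of
\cite{Dab10}:
\begin{equation}\label{eq:dab}
\|V_iEa\|_2^2\leq\omega(a^*a),\qquad\|V_i^*Ea\|_2^2\leq\omega(a^*a).
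\end{equation}

For $a,b\in\hat M$ let $B_i(a,b)=\epsilon^{-1}\langle V_i^*Eb,Ea^*\rangle$. This
form satisfies \eqref{eq:B}, and
$B_i(a,\tilde y_jb)-B_i(a\tilde y_j,b)=\delta_{ij}\tau(a)\tau(b)$. Setting
$K_{ij}(a,b)=\epsilon B_i(a,s_jb)-\epsilon B_i(as_j,b)$, we get
\[
\delta_{ij}\tau(a)\tau(b)=B_i(a,y_jb)-B_i(ay_j,b)+K_{ij}(a,b).
\]
Applying this to each letter of each word of $Q$ and telescoping gives
\eqref{eq:main}. Lastly, for $a,b\in M$ we have $E(as_j)=V_jEa$ and
$E(s_jb)^*=V_jEb^*$. So by \eqref{eq:dab},
\[
|K_{ij}(a,b)|\leq\omega(aa^*)^{1/2}\omega(bb^*)^{1/2}
 +\omega(a^*a)^{1/2}\omega(b^*b)^{1/2},
\]
which implies \eqref{eq:K}.
\end{proof}

\subsection{Flat projections and reduction of degree.}
Put
\[
\gamma=2^{-4k^2},\qquad C_0=16nk/\gamma,\qquad
\theta(\epsilon)=C_0\,\eta(\epsilon)+\epsilon.
\]
Note that $\gamma$ and $C_0$ depend only on $n$ and $d$.

\begin{lem}\label{lem:flat}
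Let $p\in M$ be a projection and let $\mathcal S\subset M$ be a $*$-closed subspace
of dimension at most $4k^2$. Then there is a projection $e\leq p$ with
$\tau(e)=\gamma\tau(p)$ and $e\mathcal Se\subset\C e$.
\end{lem}

\begin{proof}
It suffices to compress one self-adjoint $h$ to a scalar while halving the trace.
Let $\lambda$ be a median of the distribution of $php$ in $pMp$. We can write
$p=p_++p_-$ with $\tau(p_+)=\tau(p_-)$, so that $p(h-\lambda)p=h_+-h_-$ with
$0\leq h_\pm\in p_\pm Mp_\pm$. Let $u$ be a partial isometry from $p_-$ onto $p_+$.
The operator $h_+^{1/2}-uh_-^{1/2}$ lies in $p_+Mp$, so it annihilates a projection
$e\leq p$ of trace $\tau(p)/2$. Then $eh_+e=eh_-e$, that is, $ehe=\lambda e$.
\end{proof}

Call a non-zero projection $e$ \emph{flat} if $eQe\in\C e$ for all $Q\in A_{2d}$.
Since $\dim A_{2d}\leq k^2$, every non-zero projection $p$ dominates a flat
projection of trace $\gamma\tau(p)$. On flat projections, the last term of
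\eqref{eq:main} can be absorbed into the left-hand side.

\begin{lem}\label{lem:reduce}
Let $r\in\{1,2\}$, let $e$ be flat, and let $Q_1,\dots,Q_r\in A_d$ satisfy
$\|Q_ie\|\leq\delta$. Put $m=\tau(e)^2$ if $r=1$ and $m=\tau(e)$ if $r=2$, and
assume that $m\geq\theta(\epsilon)$. Then there are linear functionals
$\phi_1,\dots,\phi_r$ on $A_d$ with $|\phi_i(Q)|\leq\|Q(y)\|$ and
$\max_i|\phi_i(1)|\geq1/2$, so that for every $j$,
\[
\Big\|\sum_i(\phi_i\otimes\id)(\partial_jQ_i)\,e\Big\|\leq C_0\,\epsilon^{-2}\delta.
\]
\end{lem}

\begin{proof}
We first find a projection $f$ with $\tau(f)\tau(e)=m$, and $u_i\in fM$, so that
\[
\sum_iu_iu_i^*=f,\qquad\Big\|\sum_iu_iQ_i\Big\|\leq\delta.
\]
If $r=1$, write $Q_1(y)=U|Q_1(y)|$ with $U$ unitary, and take $u_1=f=UeU^*$. If
$r=2$, the left support of the column $(Q_1(y),Q_2(y))^T$ has at most half the trace
of the identity of $M_2(M)$. So the column is annihilated by a row $u=(u_1,u_2)$
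with $uu^*=1$, and we take $f=1$. By Lemma \ref{lem:flat} we may now shrink $f$, and
cut down the $u_i$ on the left, so that $\tau(f)\tau(e)=\gamma m$ and
$u_iQu_{i'}^*\in\C f$ for all $Q\in A_{2d}$ and all $i,i'$.

The spaces $\mathcal U=\sum_iu_iA_d$ and $\mathcal V=A_de$ are Hilbert spaces in the
operator norm, with inner products determined by $a{a'}^*=(a,a')f$ and
${b'}^*b=(b,b')e$. Consider
\[
T_j=\sum_iu_i\,\partial_jQ_i\,e\in\mathcal U\otimes\mathcal V.
\]
Each $T_j$ has a singular value decomposition with at most $k$ terms. Let $\sigma$
be the largest singular value of any $T_j$. Say that it occurs in $T_l$, with unit
vectors $a\in\mathcal U$ and $b\in\mathcal V$.

Apply \eqref{eq:main}, with index $l$, to the polynomial $Q_i$ and the elements
$a^*u_i$ and $b^*=eb^*$, and sum over $i$. The left-hand side is
$(\tau\otimes\tau)(a^*T_lb^*)=\sigma\tau(f)\tau(e)=\sigma\gamma m$. The terms
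involving $B_l$ add up to
\[
\sum_iB_l(a^*u_i,Q_ieb^*)-B_l\Big(a^*\sum_iu_iQ_i,\,b^*\Big),
\]
which has modulus at most $3\delta/\epsilon$. By \eqref{eq:K}, $K_{lj}$ is bounded
by $8\eta(\epsilon)$ on pairs of contractions, so
$\sum_j|K_{lj}(a^*T_jb^*)|\leq8nk\sigma\eta(\epsilon)\leq\sigma\gamma m/2$. Since
$m\geq\epsilon$, we conclude that
$\sigma\leq6\delta/(\gamma m\epsilon)\leq C_0\epsilon^{-2}\delta$.

Finally, $\sum_i\|u_i\|^2=1$, so some $u_{i_0}$ has norm at least $1/2$. Put
$a_0=u_{i_0}/\|u_{i_0}\|$ and $\phi_i(Q)=(u_iQ,a_0)$. The operator in the statement
is the result of pairing the first leg of $T_j$ with $a_0$, so its norm is at most
$\sigma$.
\end{proof}

\begin{cor}\label{cor:point}
If $\epsilon\leq\epsilon_0$, then for every $a\in\C$,
\[
\mu\big(\{t:|t-a|\leq\epsilon^{2d+1}\}\big)^2\leq\gamma^{-2}\theta(\epsilon).
\]
\end{cor}

\begin{proof}
Otherwise there is a flat $e$ with $\tau(e)^2\geq\theta(\epsilon)$ and
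$\|(z-a)e\|\leq\epsilon^{2d+1}$. Let $X_{j_1}\cdots X_{j_d}$ have coefficient
$\alpha\neq0$ in $P$. Starting from $P-a$, apply Lemma \ref{lem:reduce} with $r=1$
and $j=j_1,\dots,j_d$ in turn. Each step lowers the degree by one and multiplies the
coefficient we are following by $\phi_1(1)$. We end with a constant whose modulus is
at least $2^{-d}|\alpha|$ and at most $C_0^d\epsilon$. This is impossible for small
$\epsilon$.
\end{proof}

\subsection{Irreducible polynomials.}
A non-constant polynomial is \emph{composite} if it equals $f(Q)$ for some $Q\in A$
and some one-variable polynomial $f$ of degree at least $2$. By Bergman's theorem
\cite{Ber}, the centralizer of $P$ in $A$ is $\C[P_0]$ for some $P_0\in A$. This
$P_0$ is not composite, since $P_0=f(Q)$ forces $Q\in\C[P_0]$. The centralizer is
$*$-closed, so the real and imaginary parts of $P_0$ are affine functions of $P_0$,
and one of them is non-constant. We may therefore write
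\begin{equation}\label{eq:composite}
P=f(P_0),\qquad P_0=P_0^*\text{ not composite},\quad f\text{ real}.
\end{equation}

Let $F$ be the set of $a\in\C$ for which $P-a$ is a product of two non-constant
polynomials. The free Bertini theorem \cite[Theorem 3.2]{Vol} states that \emph{$F$
is finite if $P$ is not composite}. The next lemma says that, away from $F$, a large
approximate eigenspace of $z$ satisfies no relation of degree less than $d$. It will
be important that the hypothesis involves $\tau(e)$ rather than $\tau(e)^2$.

\begin{lem}\label{lem:irred}
Assume that $P$ is not composite. There is $\beta\geq1$, depending only on $n$, $P$
and $L$, with the following property. Let $0<\epsilon\leq1/2$, let $t\in\R$ satisfy
$\dist(t,F)\geq\epsilon$, and let $e$ be flat with $\tau(e)\geq\theta(\epsilon)$ and
$\|(z-t)e\|\leq\epsilon^\beta$. Then
\[
\|Qe\|\geq\epsilon^\beta\|Q\|_{\ell^2}\qquad\text{for all }Q\in A_{d-1}.
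\]
\end{lem}

\begin{proof}
Suppose that for each positive integer $l$, the assertion with $\beta=l$ fails for
some $M_l$, $y^{(l)}$, $\epsilon_l$, $t_l$, $e_l$ and $Q_l$, where
$\|Q_l\|_{\ell^2}=1$. Fix a free ultrafilter on $\mathbb N$. Call a complex sequence
$(c_l)$ \emph{moderate} if for some $N$ we have $|c_l|\leq\epsilon_l^{-N}$ along the
ultrafilter, and \emph{negligible} if for each $N$ we have $|c_l|\leq\epsilon_l^N$
along the ultrafilter. A sequence which is not negligible has a moderate inverse
along the ultrafilter. So the moderate sequences modulo the negligible ones form a
field $\K$, and it contains $\C$ because $\epsilon_l\leq1/2$.

An element of $\K\otimes A$ is represented by a sequence $(S_l)$ of polynomials with
bounded degree and moderate coefficients. Let $\mathfrak L$ consist of the elements
for which $\|S_l(y^{(l)})e_l\|$ is negligible. This is a well-defined left ideal,
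and $1\notin\mathfrak L$. It contains $P-t$, where $t=(t_l)$ is bounded, and it
contains the non-zero element $Q=(Q_l)$, of degree less than $d$.

We now use the usual division algorithm for left ideals of a free algebra (cf.\
\cite{Cohn}). Order the words by length and then lexicographically. Call a word
\emph{standard} if it is not the leading word of an element of $\mathfrak L$. The
empty word is standard, suffixes of standard words are standard, and the standard
words form a basis of $(\K\otimes A)/\mathfrak L$. Call a non-standard word $w$
\emph{minimal} if all its proper suffixes are standard. For such $w$, let
$S_w\in\mathfrak L$ be the element which equals $w$ plus a combination of smaller
standard words. Every non-standard word has a minimal suffix. By cancelling leading
words, we see that every element of $\mathfrak L$ of degree at most $d$ lies in the
left ideal generated by the $S_w$ with $|w|\leq d$.

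We claim that there is at most one minimal word of length at most $d$. Suppose that
$w_1\neq w_2$ are two such words. Apply Lemma \ref{lem:reduce} with $r=2$, for each
$l$, to representatives of $S_{w_1}$ and $S_{w_2}$. We obtain $\K$-valued
functionals $\phi_1,\phi_2$ with, say, $\phi_1(1)\neq0$, so that
\[
S'_j=(\phi_1\otimes\id)\partial_jS_{w_1}+(\phi_2\otimes\id)\partial_jS_{w_2}
\in\mathfrak L
\]
for all $j$. Every word in $S_j'$ is a proper suffix of a standard or minimal word,
and so is standard. Hence $S_j'=0$. On the other hand, write $w_1=X_jv$. The
coefficient of $v$ in $S'_j$ comes from the words in $S_{w_1}$ and $S_{w_2}$ which
end in $w_1$. Such words are not standard, and $w_2$ is not among them by
minimality. So this coefficient is $\phi_1(1)\neq0$, a contradiction which proves
the claim.

Thus $P-t$ and $Q$ are left multiples of a single $S$, and $1\leq\deg S<d$. In
particular, the equation $P-t=S'S$ has a solution with $S,S'\in\K\otimes A_{d-1}$.
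Regard it as a system of polynomial equations in $t$ and the coefficients of $S$ and
$S'$. The polynomial $\prod_{a\in F}(t-a)$ vanishes at all complex solutions, and
hence, by the Nullstellensatz, at all solutions over $\K$. So $t_l-a$ is negligible
for some $a\in F$. This contradicts $\dist(t_l,F)\geq\epsilon_l$.
\end{proof}

\subsection{The rank of the Jacobian.}
We work in $M\bar\otimes M^o$, with the trace $\btau=\tau\otimes\tau$. Put
\[
J_j=\partial_jP(y),\qquad G=\sum_jJ_jJ_j^*,\qquad\Lambda=z\otimes1-1\otimes z.
\]
Telescoping gives
\begin{equation}\label{eq:Lambda}
\Lambda=\sum_jJ_j\,(y_j\otimes1-1\otimes y_j),\qquad\text{and hence}\qquad
\Lambda^2\leq4nL^2G.
\end{equation}

\begin{lem}\label{lem:rank}
Let $p_1,\dots,p_r\in M$ be mutually orthogonal non-zero projections with traces
$m_i$, and let $\sigma>0$. Assume that $\|Qe\|\geq\sigma\|Q\|_{\ell^2}$ whenever
$Q\in A_{d-1}$ and $e\leq p_i$ is flat of trace $\gamma m_i/2$. Then there is a
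projection $\Pi\leq\sum_ip_i\otimes p_i$ with
\[
\btau(\Pi)\geq\frac{\gamma^2}{16}\sum_im_i^2,\qquad\Pi G\Pi\geq c\,\sigma^4\,\Pi.
\]
\end{lem}

\begin{proof}
Arrange that $m_1\geq\dots\geq m_r$. We go through the indices in order, building
projections $0=g_0\leq g_1\leq\dots\leq g_r$ in $M$. If $\tau(g_{i-1}p_i)>m_i/4$, we
\emph{reject} $i$ and put $g_i=g_{i-1}$. Otherwise we \emph{accept} $i$. In that
case the spectral projection of $p_ig_{i-1}p_i\in p_iMp_i$ for $[0,1/2]$ has trace
at least $m_i/2$, so there is a flat $e_i\leq p_i$ with
\[
\tau(e_i)=\gamma m_i/2,\qquad e_i(1-g_{i-1})e_i\geq e_i/2.
\]
We then let $g_i$ be the supremum of $g_{i-1}$ and the left supports of $ue_i$, for
all words $u$ of length less than $d$. Thus
$\tau(g_i-g_{i-1})\leq k\gamma m_i/2\leq m_i/4$. For every $l$,
\[
\sum_{i\leq l\text{ rejected}}m_i\leq4\sum_{i\leq l}\tau(g_lp_i)\leq4\tau(g_l)
\leq\sum_{i\leq l\text{ accepted}}m_i.
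\]
Since the $m_i$ decrease, summation by parts shows that the accepted indices carry
at least half of $\sum_im_i^2$. For accepted $i$ put $\pi_i=e_i\otimes e_i$, and let
$\pi=\sum\pi_i$. Then $\btau(\pi)\geq\gamma^2\sum_im_i^2/8$.

Choose a word $X_jv_0$ of length $d$ with coefficient $\alpha\neq0$ in $P$. Write
$J=J_j=\sum_vD_v\otimes v$, where $v$ runs over the words of length less than $d$
and $D_v\in A_{d-1}$. Note that $D_{v_0}=\alpha$. For accepted $i$, flatness gives
$e_i{v'}^*ve_i=\Gamma_{vv'}e_i$ for a scalar matrix $\Gamma$, and
$\Gamma\geq\sigma^2$ by hypothesis. Let $q_i=(g_i-g_{i-1})\otimes1$. The range of
$J^*\pi_l$ lies under $g_l\otimes1$. Therefore $q_iJ^*\pi_l=0$ for $l<i$, while
\begin{align*}
|q_iJ^*\pi_i|^2
&=\sum_{v,v'}\Gamma_{vv'}\,e_iD_v(1-g_{i-1})D_{v'}^*e_i\otimes e_i\\
&\geq\sigma^2\sum_ve_iD_v(1-g_{i-1})D_v^*e_i\otimes e_i
 \;\geq\;\tfrac12|\alpha|^2\sigma^2\,\pi_i.
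\end{align*}

Let $q_iJ^*\pi_i=U_ih_i$ be the polar decomposition. Then $U=\sum U_i$ is a partial
isometry, and $H=U^*J^*\pi$ is block triangular with respect to the $\pi_i$, with
invertible diagonal blocks $h_i$. Its Fuglede--Kadison determinant in the corner cut
out by $\pi$ is therefore that of $\sum h_i$. Since $\pi G\pi\geq H^*H$, we get, in
this corner,
\[
\btau(\pi)^{-1}\,\btau\big(\log\pi G\pi\big)\geq\log(|\alpha|^2\sigma^2/2).
\]
Choose $C>\|G\|$ and apply Markov's inequality to $\log C-\log\pi G\pi\geq0$. It
shows that $\pi G\pi\geq(|\alpha|^2\sigma^2/2)^2/C$ on a spectral projection
$\Pi\leq\pi$ of trace at least $\btau(\pi)/2$.
\end{proof}

Let $M_0=W^*(y)$. A \emph{cycle} is a row $(T_1,\dots,T_n)$ over the algebraic
tensor product $M_0\otimes M_0^o$ with $\sum_jT_j(y_j\otimes1-1\otimes y_j)=0$. The
$L^2$-closure of the space of cycles is a left $M_0\bar\otimes M_0^o$-module, whose
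dimension is denoted by $n-\Delta(y)$. Connes and Shlyakhtenko
\cite[Lemma 4.1 and Theorem 4.4]{CoS} proved that
\begin{equation}\label{eq:CoS}
n-\Delta(y)\leq n-\delta^*(y).
\end{equation}

\begin{proof}[Proof of Theorem A]
In \eqref{eq:composite}, each point has at most $\deg f$ preimages under $f$. By the
Cauchy--Schwarz inequality, we may therefore assume that $P$ is not composite. Put
$\theta_0=C_0(n-\delta^*(y))$. By \eqref{eq:liminf},
$\liminf_{\epsilon\to0}\theta(\epsilon)\leq\theta_0$.

By Corollary \ref{cor:point}, the atoms located in $F$ contribute at most
$|F|\gamma^{-2}\theta_0$ to $\sum_t\mu(\{t\})^2$. The atoms of mass at most
$2\theta_0/\gamma$ contribute at most $2\theta_0/\gamma$. Take any finite set of the
remaining atoms, with spectral projections $p_i$ and masses $m_i$. There is
$\epsilon\leq1/2$ so that all of them lie at distance at least $\epsilon$ from $F$
and satisfy $\gamma m_i/2\geq\theta(\epsilon)$. By Lemma \ref{lem:irred}, we may
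apply Lemma \ref{lem:rank} with $\sigma=\epsilon^\beta$.

Let $\pi_0=\sum p_i\otimes p_i$. Since $\pi_0\Lambda=0$, the row $(\pi_0J_j)_j$ is a
cycle by \eqref{eq:Lambda}. The dimension of the module it generates is the trace of
the support of $\pi_0G\pi_0$, which is at least $\btau(\Pi)$. Hence \eqref{eq:CoS}
gives $\sum m_i^2\leq16\gamma^{-2}(n-\delta^*(y))$. None of these three bounds
involves $L$, and adding them proves the theorem.
\end{proof}

\section{Jacobians and Free Entropy.}

\subsection{A volume estimate.}
Microstates enter our argument only through the following lemma. Bounding a Jacobian
integral by B\'ezout's theorem is a standard technique of real algebraic geometry
(see \cite{YC}). Matrix models are also used to prove logarithmic integrability for
non-commutative Jacobians in \cite[Appendix A]{HKSY}.

\begin{lem}\label{lem:volume}
Assume that $\chi(y)>-\infty$. Let $0<\kappa\leq1$ and
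$W=(\Lambda^2+\kappa^2)^{-1/2}$. Then
\[
\btau\big(\log(1+WGW)\big)\leq C-2\chi(y),
\]
where $C$ does not depend on $\kappa$.
\end{lem}

\begin{proof}
Put $g=\btau(\log(G+\kappa^2))$ and $h=\btau(\log(\Lambda^2+\kappa^2))$. By
multiplicativity of the Fuglede--Kadison determinant and \eqref{eq:Lambda},
\[
\btau\big(\log(1+WGW)\big)=\btau\big(\log(\Lambda^2+\kappa^2+G)\big)-h\leq C+g-h.
\]
So it suffices to show that $\chi(y)\leq C+(h-g)/2$.

Let $H_N$ be the space of self-adjoint $N\times N$ matrices, with the inner product
$\operatorname{Tr}(xx')$, and let $D=N^2$ be its dimension. Let
$\Omega_N\subset H_N^n$ be the set of tuples $x$ of norm at most $L+1$ whose moments,
up to a fixed order, lie within a fixed tolerance of those of $y$. For any choice of
order and tolerance, we have by \cite{V2}
\begin{equation}\label{eq:micro}
\chi(y)\leq\limsup_N\Big(D^{-1}\log\vol\Omega_N+\frac n2\log N\Big).
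\end{equation}
Define $G(x)$ and $\Lambda(x)$ as before, with $x$ in place of $y$. They act on
$M_N(\C)$, with $a\otimes b$ acting as $T\mapsto aTb$. The logarithm is a uniform
limit of polynomials on $[\kappa^2,C]$. So we can choose the order and the tolerance,
depending on $\kappa$ but not on $N$, so that for $x\in\Omega_N$,
\[
\det(G(x)+\kappa^2)\geq e^{D(g-1)},\qquad\det(\Lambda(x)^2+\kappa^2)\leq e^{D(h+1)}.
\]

Let $\mathcal B\subset H_N$ be the unit ball of the operator norm. For large $N$ we
have $\vol\mathcal B\geq(CN)^{-D/2}$, since a semicircular variable of norm $1/2$
has finite free entropy. Consider the polynomial map
\[
\Psi:H_N^n\times H_N\to H_N,\qquad\Psi(x,x')=P(x)+\kappa x',
\]
and let $Y=\Psi(\Omega_N\times\mathcal B)$. The complexification of
$d\Psi\,d\Psi^T$ is $G(x)+\kappa^2$. Fix orthonormal coordinates. By the
Cauchy--Binet formula, $\det(d\Psi\,d\Psi^T)^{1/2}$ is at most the sum of the moduli
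of the $D\times D$ minors of $d\Psi$, and there are at most $2^{(n+1)D}$ of these.

Up to sign, each minor is the Jacobian determinant of the map obtained by appending
to $\Psi$ the $nD$ coordinates not used in that minor. By B\'ezout's theorem, each
fiber of this map has at most $d^D$ non-singular points. On
$\Omega_N\times\mathcal B$, the appended coordinates range in a Euclidean ball of
radius $C\sqrt N$ in $\R^{nD}$, whose volume is at most $(C/N)^{nD/2}$. The area
formula therefore yields
\begin{equation}\label{eq:area}
e^{D(g-1)/2}\,\vol\Omega_N\,\vol\mathcal B\leq C^DN^{-nD/2}\,\vol Y.
\end{equation}

Let $\lambda_i$ and $\lambda_i'$ be the ordered eigenvalues of $P(x)$ and of
$\Psi(x,x')\in Y$. Then $|\lambda_i-\lambda_i'|\leq\kappa$, so
\[
\prod_{i<j}(\lambda_i'-\lambda_j')^2
\leq\prod_{i<j}5\big((\lambda_i-\lambda_j)^2+\kappa^2\big)
\leq5^{D/2}\kappa^{-N}\det(\Lambda(x)^2+\kappa^2)^{1/2}.
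\]
The constant in Weyl's integration formula is
$(2\pi)^{N(N-1)/2}/\prod_{j\leq N}j!\leq(C/N)^{D/2}$, and the $\lambda_i'$ lie in
$[-C,C]$. Hence $\vol Y\leq(C/N)^{D/2}\kappa^{-N}e^{Dh/2}$. Substituting in
\eqref{eq:area}, we get
\[
\vol\Omega_N\leq C^DN^{-nD/2}\kappa^{-N}e^{D(h-g)/2}.
\]
The factor $\kappa^{-N}$ does not contribute to the limit in \eqref{eq:micro}, and
the lemma follows.
\end{proof}

\subsection{Finiteness of entropy.}
Let $\mathcal E_\mu(\ell)=(\mu\times\mu)(\{(t,t'):|t-t'|\leq\ell\})$. If $I$ runs
over a partition of $\R$ into half-open intervals of length $\ell$, then
\begin{equation}\label{eq:energy}
\mathcal E_\mu(\ell)\leq3\sum_I\mu(I)^2;\qquad\text{moreover,}\qquad
\iint\log^+\frac1{|t-t'|}\,d\mu(t)\,d\mu(t')
=\int_0^1\mathcal E_\mu(\ell)\,\frac{d\ell}\ell.
\end{equation}

\begin{proof}[Proof of Theorem B]
We must bound the last integral by $C(1+|\chi(y)|)$.

Write $P=f(P_0)$ as in \eqref{eq:composite}, let $r=\deg f$, and let $\mu_0$ be the
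spectral measure of $P_0(y)$. The preimage under $f$ of an interval of length
$\ell^r$ consists of at most $r$ intervals, each of length at most $C\ell$. So
\eqref{eq:energy} and the Cauchy--Schwarz inequality give
$\mathcal E_\mu(\ell^r)\leq3r\,\mathcal E_{\mu_0}(C\ell)$. We may thus assume that
$P$ is not composite.

Let $\beta$ be as in Lemma \ref{lem:irred}. Fix a small $\kappa>0$, let
$\kappa^{1/(3\beta)}\leq\epsilon\leq\epsilon_0$, and partition $\R$ into intervals
$I$ of length $\epsilon^{3\beta}$. Call $I$ \emph{good} if $\dist(I,F)\geq\epsilon$
and $\gamma\mu(I)/2\geq\theta(\epsilon)$. The intervals which fail the second
condition contribute at most $2\theta(\epsilon)/\gamma$ to $\sum\mu(I)^2$. Those
which fail the first lie within $2\epsilon$ of $F$, so by Corollary \ref{cor:point}
they contribute at most $C\theta((2\epsilon)^{1/(2d+1)})$.

By Lemma \ref{lem:irred}, the spectral projections $p_I$ of the good intervals
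satisfy the hypothesis of Lemma \ref{lem:rank} with $\sigma=\epsilon^\beta$. Let
$\Pi\leq\sum p_I\otimes p_I$ be the resulting projection. Then
\[
\Pi G\Pi\geq c\,\epsilon^{4\beta}\Pi,\qquad
\Pi W^{-2}\Pi=\Pi(\Lambda^2+\kappa^2)\Pi\leq2\epsilon^{6\beta}\Pi.
\]
If $\epsilon_0$ is small, the quadratic form of $WGW$ is therefore at least
$1/\epsilon$ on unit vectors in the range of $W^{-1}\Pi$. This range has dimension
$\btau(\Pi)$, so
\[
\btau\big(1_{[1/\epsilon,\infty)}(WGW)\big)\geq\btau(\Pi)
\geq\frac{\gamma^2}{16}\sum_{I\text{ good}}\mu(I)^2.
\]
Altogether,
\[
\mathcal E_\mu(\epsilon^{3\beta})\leq C\Big(\btau\big(1_{[1/\epsilon,\infty)}(WGW)\big)
+\theta(\epsilon)+\theta\big((2\epsilon)^{1/(2d+1)}\big)\Big).
\]

Integrate this against $d\epsilon/\epsilon$ over $[\kappa^{1/(3\beta)},\epsilon_0]$.
The first term gives at most $\btau(\log(1+WGW))$, which is bounded by Lemma
\ref{lem:volume}. The other two give at most
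$C\int_0^1\theta(\epsilon)\,d\epsilon/\epsilon$. This is at most $C(1+|\chi(y)|)$,
by \eqref{eq:debruijn} and the inequality $\chi(y)\leq\chi^*(y)$ of \cite{BCG}.
Letting $\kappa\to0$ completes the proof.
\end{proof}

\subsection{Several polynomials, and a further question.}
The last assertion of \cite[Conjecture 5(a)]{CS} predicts that finiteness of
$\chi^*$ passes from $y$ to polynomials $z_1,\dots,z_m$ in $y$, provided that
$\Delta_{W^*(y)}(z_1,\dots,z_m)=m$. This condition means that $(z_1,\dots,z_m)$ has
no non-zero cycles with coefficients in $W^*(y)\otimes W^*(y)^o$. The prediction
fails for $m=2$, for both entropies.

\begin{proposition}\label{prop:counter}
Let $y_1$ be semicircular, and let $y_2$ be free from $y_1$, with
$\tau(1_{[0,t]}(y_2))=1/\log(e/t)$ for $0<t\leq1$. Put $z_1=y_2y_1y_2$ and
$z_2=y_2$. Then $\chi^*(y_1,y_2)\geq\chi(y_1,y_2)>-\infty$ and
$\Delta_{W^*(y)}(z_1,z_2)=2$, but $\chi(z_1,z_2)=\chi^*(z_1,z_2)=-\infty$.
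\end{proposition}

\begin{proof}
The law $\mu_2$ of $y_2$ has density at most $1/t$, so
$\mathcal E_{\mu_2}(\ell)\leq\mu_2([0,2\sqrt\ell])^2+2\sqrt\ell$. By
\eqref{eq:energy} we get $\chi(y_2)>-\infty$, and by freeness
$\chi(y_1,y_2)=\chi(y_1)+\chi(y_2)>-\infty$ \cite{V2}.

By \eqref{eq:Lambda}, a cycle $(T_1,T_2)$ for $(z_1,z_2)$ gives the cycle
$(T_1(y_2\otimes y_2),\,T_2+T_1\partial_2z_1)$ for $y$, which vanishes by
\eqref{eq:CoS}. Since $y_2$ has no kernel, $T_1=0$, and then $T_2=0$.

Now let $\eta$ and $\theta$ refer to the pair $(z_1,z_2)$, with $d=1$. Let
$p=1_{[0,\epsilon^3]}(y_2)$, so that $\|z_ip\|\leq2\epsilon^3$. If
$\gamma\tau(p)\geq\theta(\epsilon)$, then Lemma \ref{lem:reduce}, applied to
$Q_i=X_i$ and a flat subprojection of $p$, gives $1/2\leq2C_0\epsilon$. Thus
$\theta(\epsilon)>\gamma/\log(e/\epsilon^3)$ for small $\epsilon$. Hence
$\int_0^1\eta(\epsilon)\,d\epsilon/\epsilon=\infty$, which means that
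$\chi^*(z_1,z_2)=-\infty$.
\end{proof}

We do not know whether Theorem B holds with $\chi^*(y)$ in place of $\chi(y)$. By
the proof above, it would be enough to make this replacement in Lemma
\ref{lem:volume}. This cannot be done by identifying the two entropies, since they
may differ even when both are finite \cite{OAI,Jek}.

\section{Densities and Small Intervals.}

A \emph{dual system} for $y$ consists of bounded operators $R_i$ on $L^2(W^*(y))$
with $[R_i,y_j]=\delta_{ij}P_1$. Its existence implies that $\Phi^*(y)<\infty$
\cite{V5}. We extend the $R_i$ by zero to $L^2(M)$, and put $\varrho=\max_i\|R_i\|$.

\begin{lem}\label{lem:fisher}
Assume that $\Phi^*(y)<\infty$. There is a positive functional $\nu$ on $M$ with
$\nu(1)\leq4\Phi^*(y)$, so that for all $a,b\in M$, $Q\in A$ and all $i$,
\[
|(\tau\otimes\tau)(a\,\partial_iQ\,b)|
\leq\nu(aa^*)^{1/2}\|Qb\|_2+\nu(aQQ^*a^*)^{1/2}\|b\|_2.
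\]
If $y$ has a dual system, the same inequality holds with $\nu=\varrho^2\tau$.
\end{lem}

\begin{proof}
In Lemma \ref{lem:forms} we have $\omega(1)\leq4\epsilon^2\Phi^*(y)$, so the forms
$K_{ij}$ tend to zero with $\epsilon$. Take for $\nu$ a weak$^*$ limit point of
$\epsilon^{-2}\omega$ as $\epsilon\to0$. Given a dual system, \eqref{eq:main} holds
with $B_i(a,b)=\langle R_ib,a^*\rangle$ and $K_{ij}=0$.
\end{proof}

\subsection{Absolute continuity.}
Write $\partial_jP=\sum c^j_{uv}\,u\otimes v$, where $u$ and $v$ run over words of
length less than $d$. Given a self-adjoint tuple $x$ on a Hilbert space and a unit
vector $\xi$, let $P_\xi$ be the projection onto $\C\xi$, and put
\[
\Theta(x,\xi)=\sum_j\Big\|\sum_{u,v}c_{uv}^j\,v(x)P_\xi u(x)\Big\|_{HS}^2.
\]

\begin{lem}\label{lem:sard}
There is a non-empty finite set $\Sigma\subset\R$, depending only on $P$, so that
whenever $\max_j\|x_j\|\leq L$ and $t\in\R$,
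\[
\dist(t,\Sigma)\leq C\big(\|(P(x)-t)\xi\|+\Theta(x,\xi)^{1/2}\big).
\]
\end{lem}

\begin{proof}
Compressing $x$ to $\{Q(x)\xi:Q\in A_d\}$ does not change $w(x)\xi$ for words $w$ of
length at most $d$, so it does not change the right-hand side. After padding with
zeros, we may assume that the Hilbert space is $\C^k$.

Consider the polynomial function $h(x,\xi)=\langle P(x)\xi,\xi\rangle$ on the product
of $H_k^n$ with the unit sphere of $\C^k$. Its set of critical values is
semialgebraic and has measure zero by Sard's theorem, so it is finite. Let $\Sigma$
consist of these values and $0$. By \L{}ojasiewicz's gradient inequality \cite{Loj},
each critical point, with critical value $h_0$, has a neighbourhood on which
$|h-h_0|^{\vartheta}\leq C\|\nabla h\|$ for some $0<\vartheta<1$. By compactness,
$\dist(h,\Sigma)\leq C\|\nabla h\|$ on the set where $\max_j\|x_j\|\leq L$.

The derivative of $h$ in the variable $x_j$, in the direction $T$, is
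$\operatorname{Tr}(T\sum c^j_{uv}v(x)P_\xi u(x))$. So the gradient in $x$ has norm at
most $\Theta^{1/2}$. The gradient in $\xi$ is $2(P(x)-h)\xi$. Both
$\|(P(x)-h)\xi\|$ and $|h-t|$ are at most $\|(P(x)-t)\xi\|$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:ac}
If $\Phi^*(y)<\infty$, then $\mu$ has a density $f$, and
\[
\int f(t)^3\dist(t,\Sigma)^4\,dt\leq C\,\Phi^*(y).
\]
If $y$ has a dual system, then $f(t)\leq C\varrho\,\dist(t,\Sigma)^{-2}$ almost
everywhere.
\end{thm}

\begin{proof}
Partition $\R$ into intervals of length $\ell$. Let $I$ be one of them, with
spectral projection $p$ and mass $m=\mu(I)>0$, and let $t\in I$. We apply Lemma
\ref{lem:sard} to $y$ acting on $L^2(M)$, with $\xi=m^{-1/2}p$. Since
$\|(z-t)\xi\|\leq\ell$, there is a constant $C_1$ so that
\begin{equation}\label{eq:lower}
\Theta(y,\xi)\geq c\,\dist(t,\Sigma)^2\qquad\text{if }\dist(t,\Sigma)\geq C_1\ell.
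\end{equation}
Expanding the Hilbert--Schmidt norms, we find
\begin{equation}\label{eq:expand}
m^2\,\Theta(y,\xi)
=\sum_{j,u,v}\overline{c^j_{uv}}\;(\tau\otimes\tau)(u^*p\,\partial_jP\,pv^*).
\end{equation}
Estimate each term by Lemma \ref{lem:fisher}, with $Q=P-t$, $a=u^*p$ and $b=pv^*$.
This gives $m^2\Theta\leq C\ell\,m^{1/2}\hat\nu(p)^{1/2}$, where $\hat\nu$ is the
positive functional $\hat\nu(x)=\sum_{|u|<d}\nu(u^*xu)$. Therefore
\begin{equation}\label{eq:cell}
\dist(t,\Sigma)^4\,m^3\leq C\ell^2\,\hat\nu(p)
\qquad\text{if }\dist(t,\Sigma)\geq C_1\ell.
\end{equation}

Let $f_\ell=\sum_I\ell^{-1}\mu(I)1_I$. The projections attached to different
intervals are orthogonal, so integrating \eqref{eq:cell} and summing over $I$ yields
\[
\int_{\dist(t,\Sigma)\geq C_1\ell}f_\ell(t)^3\dist(t,\Sigma)^4\,dt
\leq C\hat\nu(1)\leq C\Phi^*(y).
\]
As $\ell\to0$, the measures $f_\ell\,dt$ converge weakly to $\mu$. By weak
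compactness in $L^3$, the restriction of $\mu$ to $\R\setminus\Sigma$ has a density
which obeys the stated bound. Since $\delta^*(y)=n$, Theorem A gives
$\mu(\Sigma)=0$.

With a dual system we have $\hat\nu(p)\leq C\varrho^2m$. Then \eqref{eq:cell} reads
$f_\ell(t)\leq C\varrho\dist(t,\Sigma)^{-2}$, and this passes to the limit.
\end{proof}

The same computation gives a local form of Theorem B for $\chi^*$.

\begin{proposition}\label{prop:local}
If $\chi^*(y)>-\infty$, then the restriction $\mu'$ of $\mu$ to any compact subset
of $\R\setminus\Sigma$ has finite logarithmic energy.
\end{proposition}

\begin{proof}
Take $\ell=\epsilon^2$, and estimate the terms of \eqref{eq:expand} by Lemma
\ref{lem:forms} instead. The $B_j$ contribute at most $C\epsilon m$. The $K_{ij}$
are evaluated on pairs of elements of the form $upv$, where $u$ and $v$ are words of
length less than $d$. By \eqref{eq:K}, they contribute at most
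$C\sum_{|u|<d}\omega(u^*pu)$. Sum over the intervals which meet the compact set, and
use \eqref{eq:lower}. For small $\epsilon$ we get
$\mathcal E_{\mu'}(\epsilon^2)\leq C'(\epsilon+\eta(\epsilon))$, where $C'$ depends
also on the compact set. Now apply \eqref{eq:debruijn} and \eqref{eq:energy}.
\end{proof}

\subsection{The optimal H\"older exponent.}
In \cite{CS} and \cite{BM}, each reduction of the degree costs a square root. Lemma
\ref{lem:fisher} avoids this loss, because only $L^2$-norms appear on the side of
$b$. The polynomial in the next theorem need not be self-adjoint.

\begin{thm}\label{thm:holder}
Let $Q\in A$ have degree $d\geq1$, and let $\alpha\neq0$ be the coefficient in $Q$
of a word of length $d$. For $\delta>0$ put $m=\tau(1_{[0,\delta]}(|Q(y)|))$. If
$\Phi^*(y)<\infty$, then
\[
m\leq\big(128\,d\,\Phi^*(y)\big)^{1/3}\,(\delta/|\alpha|)^{2/(3d)}.
\]
If $y$ has a dual system, then $m\leq4\sqrt d\,\varrho\,(\delta/|\alpha|)^{1/d}$.
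\end{thm}

\begin{proof}
We may assume that $m>0$. Put $\Xi=4\Phi^*(y)^{1/2}/m$ in the first case, and
$\Xi=\varrho\sqrt{2/m}$ in the second. Then $\nu(q)^{1/2}/\tau(q)\leq\Xi$ for every
projection $q$ with $\tau(q)\geq m/2$. Let the word be $X_{j_1}\cdots X_{j_d}$, and
put $\delta_l=(2\Xi\sqrt{2d/m})^l\delta$. For $0\leq l\leq d$ we construct
$Q_l\in A_{d-l}$, in which $X_{j_{l+1}}\cdots X_{j_d}$ has coefficient $\alpha$, so
that
\[
\tau\big(1_{[0,\delta_l]}(|Q_l(y)|)\big)\geq m\Big(1-\frac l{2d}\Big).
\]

Start with $Q_0=Q$. Given $Q_l$ with $l<d$, let $p$ and $q$ be the spectral
projections of $|Q_l(y)|$ and $|Q_l(y)^*|$ for $[0,\delta_l]$. They have the same
trace, which is at least $m/2$. Define
\[
Q_{l+1}=(\phi\otimes\id)\partial_{j_{l+1}}Q_l,\qquad\phi(S)=\tau(qS)/\tau(q).
\]
Since $\phi(1)=1$, this polynomial has the required degree and coefficient. For
$x\in M$, Lemma \ref{lem:fisher} with $a=q$ and $b=px$ gives
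\[
\tau(q)\,|\tau(Q_{l+1}px)|\leq2\delta_l\,\nu(q)^{1/2}\|x\|_2.
\]
Hence $\|Q_{l+1}p\|_2\leq2\Xi\delta_l$. By Chebyshev's inequality, there is a
projection $p'\leq p$ with $\tau(p-p')\leq m/(2d)$ and
$\|Q_{l+1}p'\|\leq\delta_{l+1}$. This completes the inductive step.

The polynomial $Q_d$ is the constant $\alpha$, so $|\alpha|\leq\delta_d$. In other
words, $m\leq8d\,\Xi^2(\delta/|\alpha|)^{2/d}$. Substituting the two values of $\Xi$
gives the two estimates.
\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Theorem \ref{thm:ac}, and Theorem \ref{thm:holder} with $Q=P-t$. It remains to
check that the exponents are optimal. Take $P=X_1^d$ and a free tuple $y$ with
$y_2,\dots,y_n$ semicircular. If $y_1$ is semicircular as well, then $y$ has a dual
system and $\mu([0,\delta])\geq c\,\delta^{1/d}$ for small $\delta$. Following
\cite[Example 3.1]{BM}, we may instead let $y_1$ have density $(1-a)t^{-a}$ on
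$[0,1]$, with $0<a<1/3$. This density is in $L^3$, so $\Phi^*(y)<\infty$ by
\cite{V5}. Here $\mu([0,\delta])=\delta^{(1-a)/d}$, and $(1-a)/d\to2/(3d)$ as
$a\to1/3$.
\end{proof}

\begin{cor}
If $\Phi^*(y)<\infty$, then the density of $\mu$ lies in $L^p(\R)$ for
$1\leq p<(6d+3)/(6d+1)$.
\end{cor}

\begin{proof}
Let $S$ be a Borel set of Lebesgue measure $|S|$, and split it according to whether
the distance to $\Sigma$ is less than $\rho$. By Theorems \ref{thm:ac} and
\ref{thm:holder} and H\"older's inequality,
\[
\mu(S)\leq C\Phi^*(y)^{1/3}\big(\rho^{2/(3d)}+\rho^{-4/3}|S|^{2/3}\big).
\]
With $\rho=|S|^{d/(2d+1)}$, this is at most a constant times $|S|^{2/(6d+3)}$. So the
density lies in weak $L^{(6d+3)/(6d+1)}$, and it has compact support.
\end{proof}

\begin{thebibliography}{HKSY26}

\bibitem[BM20]{BM} M. Banna and T. Mai, \emph{H\"older continuity of cumulative
distribution functions for noncommutative polynomials under finite free Fisher
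information}, J. Funct. Anal. \textbf{279} (2020), arXiv:1809.11153.

\bibitem[Ber69]{Ber} G. M. Bergman, \emph{Centralizers in free associative
algebras}, Trans. AMS \textbf{137} (1969), 327--344.

\bibitem[BCG03]{BCG} P. Biane, M. Capitaine and A. Guionnet, \emph{Large deviation
bounds for matrix Brownian motion}, Invent. Math. \textbf{152} (2003), 433--459.

\bibitem[ChS16]{CS} I. Charlesworth and D. Shlyakhtenko, \emph{Regularity of
polynomials in free variables}, arXiv:1408.0580.

\bibitem[Coh06]{Cohn} P. M. Cohn, \emph{Free ideal rings and localization in general
rings}, Cambridge University Press, 2006.

\bibitem[CoS05]{CoS} A. Connes and D. Shlyakhtenko, \emph{$L^2$-homology for von
Neumann algebras}, J. Reine Angew. Math. \textbf{586} (2005), 125--168.

\bibitem[Dab10]{Dab10} Y. Dabrowski, \emph{A note about proving non-$\Gamma$ under a
finite non-microstates free Fisher information assumption}, J. Funct. Anal.
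\textbf{258} (2010), 3662--3674.

\bibitem[Dab14]{Dab14} Y. Dabrowski, \emph{A free stochastic partial differential
equation}, Ann. IHP Probab. Stat. \textbf{50} (2014), 1404--1455.

\bibitem[HKSY26]{HKSY} J. Huang, K. Kudaybergenov, F. Sukochev and B. Yan,
\emph{Derivations and the first $L^2$-cohomology of free group factors}, Preprint,
2026, arXiv:2611.32121.

\bibitem[Jek26]{Jek} D. Jekel, \emph{On counterexamples to the unification of free
entropy}, Preprint, 2026, arXiv:2610.27243.

\bibitem[KLV00]{KLV} E. Knill, R. Laflamme and L. Viola, \emph{Theory of quantum
error correction for general noise}, Phys. Rev. Lett. \textbf{84} (2000),
2525--2528.

\bibitem[Loj65]{Loj} S. \L{}ojasiewicz, \emph{Ensembles semi-analytiques}, IHES
notes, 1965.

\bibitem[MSW17]{MSW} T. Mai, R. Speicher and M. Weber, \emph{Absence of algebraic
relations and of zero divisors under the assumption of full non-microstates free
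entropy dimension}, Adv. Math. \textbf{304} (2017), 1080--1107.

\bibitem[MSY18]{MSY} T. Mai, R. Speicher and S. Yin, \emph{The free field: zero
divisors, Atiyah property and realizations via unbounded operators}, Preprint, 2018,
arXiv:1805.04150.

\bibitem[MS22]{MS} A. Miyagawa and R. Speicher, \emph{A dual and conjugate system
for $q$-Gaussians for all $q$}, arXiv:2203.00547.

\bibitem[OAI26]{OAI} OpenAI, \emph{A finite-entropy separation of microstates and
nonmicrostates free entropy}, Preprint, 2026, github.com/openai/math.

\bibitem[Shl99]{Shl} D. Shlyakhtenko, \emph{$A$-valued semicircular systems},
J. Funct. Anal. \textbf{166} (1999), 1--47.

\bibitem[SS15]{SS} D. Shlyakhtenko and P. Skoufranis, \emph{Freely independent
random variables with non-atomic distributions}, Trans. AMS \textbf{367} (2015),
6267--6291.

\bibitem[Voi94]{V2} D. Voiculescu, \emph{The analogues of entropy and of Fisher's
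information measure in free probability theory, II}, Invent. Math. \textbf{118}
(1994), 411--440.

\bibitem[Voi98]{V5} D. Voiculescu, \emph{The analogues of entropy and of Fisher's
information measure in free probability theory, V}, Invent. Math. \textbf{132}
(1998), 189--227.

\bibitem[Vol19]{Vol} J. Vol\v{c}i\v{c}, \emph{Free Bertini's theorem and
applications}, arXiv:1908.08948.

\bibitem[YC04]{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in
smooth analysis}, Lecture Notes in Math. \textbf{1834}, Springer, 2004.

\end{thebibliography}
\end{document}
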